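\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\qm}{\mathord{?}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem*{cor}{Corollary}

\begin{document}

\begin{center}
\textsc{\Large On the iterates of the Minkowski question-mark function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Three basic facts are known about the Minkowski function $\qm(x)$. Its derivative takes no values other than $0$ and $+\infty$, its Fourier--Stieltjes transform decays polynomially, and the measure $d\qm$ has dimension $\kappa=0.8747\ldots$. Their proofs rely on a self-similarity which is lost already for $\qm(\qm(x))$. We establish all three for every iterate $f_n=\qm\circ\dots\circ\qm$. The derivative of $f_n$ can only be $0$ or $+\infty$, which answers a question of N.~Shulga. The Fourier--Stieltjes transform of $f_n$ decays polynomially, so Salem's problem has an affirmative answer for every iterate. The measure $df_n$ has dimension exactly $\kappa^n$. The results remain true when arbitrary $C^2$ diffeomorphisms are inserted between the copies of $\qm$.
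\end{abstract}

\section{Introduction}
\subsection{The Minkowski function $\qm(x)$}
The question-mark function of Minkowski \cite{Mink} converts continued fractions into binary expansions. By the formula of Denjoy \cite{Den} and Salem \cite{Salem},
$$
\qm([0;a_1,a_2,\ldots])=2\sum_{k\ge1}(-1)^{k+1}2^{-(a_1+\ldots+a_k)}.
$$
Thus $a_1-1,a_2,a_3,\ldots$ are the lengths of the successive runs of zeros and ones in the binary expansion of $\qm(x)$. The function is a singular increasing homeomorphism of $[0,1]$, and $\qm(1-x)=1-\qm(x)$. Salem showed that it is H\"older continuous with exponent $0.7202\ldots$. We need only the weaker bound
\begin{equation}\label{holder}
|\qm(x)-\qm(x')|\ll|x-x'|^{1/2}.
\end{equation}

\subsection{Notation and parameters}
We write $e(t)=e^{2\pi it}$ and $\widehat H(\xi)=\int H(s)e(\xi s)\,ds$. The length of an interval $I$ is $|I|$, and the $\ell^1$ norm of a vector $V$ is $\|V\|$. A \textit{word} is a finite sequence $w$ of zeros and ones. Its length is $|w|$ and its reversal is $\overleftarrow w$.

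By a \textit{homeomorphism} we always mean an increasing homeomorphism $F$ of $[0,1]$. We extend it by $0$ to the left and by $1$ to the right. It defines a probability measure $dF$, which gives mass $|F(I)|$ to an interval $I$. The \textit{profile} of $F$ on $I=[a,b]\subset[0,1]$ is the homeomorphism
$$
F_I(x)=\frac{F(a+(b-a)x)-F(a)}{F(b)-F(a)},\qquad 0\le x\le1.
$$
Profiles satisfy the chain rule
\begin{equation}\label{chain}
(G\circ F)_I=G_{F(I)}\circ F_I.
\end{equation}

Let $\mathcal F_0$ be the set of homeomorphisms $h\in C^2[0,1]$ with $h'>0$ on $[0,1]$. For $n\ge1$ put
$$
\mathcal F_n=\{h_0\circ\qm\circ h_1\circ\qm\circ\dots\circ\qm\circ h_n:\ h_0,\ldots,h_n\in\mathcal F_0\}.
$$
In particular, $\mathcal F_n$ contains the $n$th iterate $f_n$ of $\qm$. Finally, let
\begin{equation}\label{kappa}
\kappa=\frac{\log2}{2\int_0^1\log(1+x)\,d\qm(x)}=0.8747\ldots.
\end{equation}

\subsection{Derivative, Fourier transform and dimension}
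The study of $\qm'(x)$ starts from the following result of J.~Parad\'is, P.~Viader and L.~Bibiloni.

\medskip\noindent{\bf Theorem A.} \cite{PVB} \textit{If $\qm'(x)$ exists, then it equals $0$ or $+\infty$.}\medskip

Which value occurs depends on the sums $S_x(t)=a_1+\ldots+a_t$ of the partial quotients of $x$. A.~Dushistova and N.~Moshchevitin \cite{DM} found the sharp constants $\kappa_1=1.388\ldots$ and $\kappa_2=4.401\ldots$ such that $\limsup S_x(t)/t<\kappa_1$ forces $\qm'(x)=+\infty$, while $\liminf S_x(t)/t>\kappa_2$ forces $\qm'(x)=0$. Second-order terms were studied in \cite{DKM,GK}, and D.~Gayfulin \cite{Gay} obtained the optimal ones at $\kappa_1$. For the dimensions of the corresponding sets see \cite{KS}.

In 1943 Salem \cite{Salem} asked whether the Fourier--Stieltjes coefficients of $\qm$ tend to zero. T.~Jordan and T.~Sahlsten answered this by developing a method of R.~Kaufman \cite{Kauf}.

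\medskip\noindent{\bf Theorem B.} \cite{JS} \textit{There is $\eta>0$ such that $\int_0^1e(\xi x)\,d\qm(x)\ll|\xi|^{-\eta}$.}\medskip

A short proof with an explicit exponent was recently given by G.~Alkauskas \cite{Alk}. The size of the set on which $\qm$ grows was found by J.~Kinney.

\medskip\noindent{\bf Theorem C.} \cite{Kin} \textit{The measure $d\qm$ has Hausdorff dimension $\kappa$.}

\subsection{The problem of iterates}
All these results use the fact that $\qm$ looks the same on every Farey interval, up to a M\"obius change of variable. No such description is available for $\qm(\qm(x))$. The outer function depends on the continued fraction of $\qm(x)$, whereas what we know about this number is its binary expansion.

The iterates $f_n$ arise in the study of the fixed points of $\qm$; see \cite{GS,Sh}. N.~Shulga \cite{Sh} constructed irrational numbers at which all the derivatives $f_n'$ vanish. He recorded as an open question whether Theorem A holds for the iterates, even for $n=2$. We know of no earlier analogue of Theorem B or Theorem C for any $n\ge2$.

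\section{Main results}
Our first theorem answers Shulga's question in a stronger, uniform form.

\begin{theor}\label{th1}
Let $n\ge1$ and $F\in\mathcal F_n$. There is $\delta>0$ such that $\sup_{0\le x\le1}|F_I(x)-x|\ge\delta$ for every interval $I\subset[0,1]$. Consequently, every one-sided derivative of $F$ that exists equals $0$ or $+\infty$.
\end{theor}

The second theorem is the central result of the paper.

\begin{theor}\label{th2}
Let $n\ge1$ and $F\in\mathcal F_n$. There is $\eta=\eta(F)>0$ such that
$$
\int_0^1e(\xi x)\,dF(x)\ll|\xi|^{-\eta}\qquad(|\xi|\ge1).
$$
\end{theor}

It allows us to find the exact order of growth of the iterates.

\begin{theor}\label{th3}
Let $n\ge1$ and $F\in\mathcal F_n$. For $dF$-almost every $x$ one has
\begin{equation}\label{locdim}
\lim_{t\to0}\frac{\log|F(x+t)-F(x)|}{\log|t|}=\kappa^n.
\end{equation}
In particular, $dF$ is exact dimensional and has Hausdorff dimension $\kappa^n$.
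\end{theor}

\begin{cor}
For Lebesgue almost every $y\in[0,1]$ and every $n\ge1$, the number $x=f_n^{-1}(y)$ is normal in every integer base. Each block $(b_1,\ldots,b_r)$ occurs among its partial quotients with frequency $2^{-(b_1+\ldots+b_r)}$, and $S_x(t)/t\to2$.
\end{cor}

We do not obtain an explicit value of $\eta$. It must tend to zero as $n$ grows, since Theorem \ref{th3} forces $\eta\le\kappa^n/2$. Theorem \ref{th3} and the Corollary also show that for $n\ge2$ the measure $df_n$ is singular to every probability measure invariant under the Gauss map. Indeed, its typical points are generic for $d\qm$, but its dimension differs from that of $d\qm$.

The proof of Theorem \ref{th2} ends with Bourgain's sum-product estimate \cite{Bou}. The idea of applying this estimate to a product of derivatives of M\"obius maps is due to Bourgain and Dyatlov \cite{BD}; see \cite{Li,SS,BKS} for related developments. In that approach the product structure comes from an invariance of the measure. Here it has to be created, and we do so by induction on $n$. We prove that Fourier decay persists when the measure is weighted by any Lipschitz function of its own small-scale profile. This makes the profile on a dyadic interval almost independent of the last digits of that interval (Section 3). As there are only polynomially many profiles at a given precision, conditioning on them splits the digits into almost independent blocks (Section 4). The sum-product estimate then gives the same weighted decay for the next iterate (Section 5). The use of rescaled pieces of a measure to study its typical digits is in the spirit of Hochman and Shmerkin \cite{HS}. The proof of Theorem \ref{th1} is elementary and uses only Section 3.1.

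Below, implied constants and the meaning of ``large'' depend only on the homeomorphisms under consideration.

\section{Auxiliary lemmas}
\subsection{Farey intervals}
Put $A_0(x)=x/(1+x)$ and $A_1(x)=1/(2-x)$. The functional equations of $\qm$ read $\qm(A_i(x))=(\qm(x)+i)/2$. For a word $w=w_1\ldots w_k$ put
$$
A_w=A_{w_1}\circ\dots\circ A_{w_k},\qquad J_w=A_w([0,1])=[x_w,x_w'],\qquad D_w=\qm(J_w).
$$
Then $D_w$ is the dyadic interval with binary digits $w$. The endpoints of $J_w$ are Farey neighbours $p/q<p'/q'$, and
$$
A_w(x)=\frac{p(1-x)+p'x}{q(1-x)+q'x},\qquad |J_w|=\frac1{qq'}.
$$
Appending $0$ or $1$ to $w$ replaces $(q,q')$ by $(q,q+q')$ or $(q+q',q')$ respectively. So the number $y(w)=q/(q+q')$ satisfies $y(wi)=A_i(y(w))$. By induction,
\begin{equation}\label{farey}
4^{-|w|}\le|J_w|\le\frac1{|w|+1},\qquad y(wa)\in J_{\overleftarrow a},\qquad \min\bigl(y(w),1-y(w)\bigr)\ge\frac1{|w|+2}
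\end{equation}
for all words $w$ and $a$.

Let $Q_y(x)=y(1-x)+(1-y)x$ and $\phi_y(x)=(1-y)x/Q_y(x)$. Then $\phi_y^{-1}=\phi_{1-y}$ and $A_w(x)=x_w+|J_w|\phi_{y(w)}(x)$. Hence
\begin{equation}\label{selfsim}
\qm_{J_w}=\qm\circ\phi_{1-y(w)}
\end{equation}
and
\begin{equation}\label{zeta}
\frac{|J_{wu}|}{|J_w|}=\zeta(y(w),u),\qquad\text{where}\quad \zeta(y,u)=\frac{y(1-y)|J_u|}{Q_y(x_u)Q_y(x_u')}.
\end{equation}
If $k\ge1$ and $\min(y,1-y)\ge1/(k+2)$, differentiation gives
\begin{equation}\label{dist}
\frac1{k+1}\le\phi_y'(x)\le k+1,\qquad \partial_y\phi_y(x)\ll k^2,\qquad\partial_y\log\zeta(y,u)\ll k.
\end{equation}
The next lemma expresses the nonlinearity of the maps $A_w$.

\begin{lem}\label{nonlin}
If $|u|=|v|$ and $x_u<x_v$, then for $0<y<1$ one has
$$
\partial_y\log\frac{\zeta(y,v)}{\zeta(y,u)}\ge x_v-x_u.
$$
\end{lem}
\begin{proof}
We have $\partial_x\partial_y\log Q_y(x)=-Q_y(x)^{-2}$. So the left-hand side equals
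$\int_{x_u}^{x_v}Q_y^{-2}\,dx+\int_{x_u'}^{x_v'}Q_y^{-2}\,dx$. It remains to note that $Q_y\le1$ and $x_u'<x_v'$.
\end{proof}

\subsection{Counting profiles}
For a homeomorphism $F$ and $N\ge2$ let $\mathcal S_N(F)=\{F_I:\ |F(I)|\ge4^{-N}\}$. We call $F$ \textit{tame} if there is a positive integer $C$ such that for all $N\ge2$:
\begin{itemize}
\item[(T1)] $|f(x)-f(x')|\le N^C|x-x'|^{1/C}$ for all $f\in\mathcal S_N(F)$ and $x,x'\in[0,1]$;
\item[(T2)] for $0<\delta\le1$, the family $\mathcal S_N(F)$ is a union of at most $(N/\delta)^C$ sets of diameter at most $\delta$ in the uniform norm.
\end{itemize}
Taking $I=[0,1]$, we see that a tame homeomorphism is H\"older continuous with exponent $1/C$.

\begin{lem}\label{tame}
Every $F\in\mathcal F_n$, $n\ge0$, is tame.
\end{lem}
\begin{proof}
First let $G$ and $F$ be tame. As $G$ is H\"older continuous, $|G(F(I))|\ge4^{-N}$ implies $|F(I)|\ge4^{-C'N}$ for a constant $C'$. By (\ref{chain}), every element of $\mathcal S_N(G\circ F)$ has the form $g\circ f$ with $g\in\mathcal S_N(G)$ and $f\in\mathcal S_{C'N}(F)$. Two such compositions satisfy
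$$
\|g\circ f-\tilde g\circ\tilde f\|_\infty\le\|g-\tilde g\|_\infty+N^C\|f-\tilde f\|_\infty^{1/C}.
$$
Therefore $G\circ F$ is tame.

If $h\in\mathcal F_0$ and $I=[a,a+l]$, then $h_I(x)=x\int_0^1h'(a+lxt)\,dt\big/\int_0^1h'(a+lt)\,dt$. This is a Lipschitz function of $(a,l,x)$, so $h$ is tame.

It remains to consider $\qm$. Let $|\qm(I)|\ge4^{-N}$. There is $k$ with $1\le k\le2N$ such that $|\qm(I)|>2^{-k-1}$ and $\qm(I)$ lies in the union of two consecutive dyadic intervals $D_w,D_{w'}$ of length $2^{-k}$. In this proof only, extend $\qm$ to $[0,2]$ by $\qm(x+1)=\qm(x)+1$. Put $g(x)=A_w(x)$ on $[0,1]$ and $g(x)=A_{w'}(x-1)$ on $[1,2]$. Then $\qm\circ g=\qm(x_w)+2^{-k}\qm$. So the interval $E=g^{-1}(I)$ satisfies
$$
\qm_I=\qm_E\circ(g_E)^{-1},\qquad|\qm(E)|>1/2,\qquad|E|\gg1.
$$
Up to a constant factor, $g'=Q^{-2}$, where $Q$ is the piecewise linear function with values $s,1,s'$ at $0,1,2$. Here $s$ and $s'$ are ratios of neighbouring denominators, and they lie in $[1/(k+1),k+1]$ by (\ref{farey}).

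Thus $\qm_I$ is determined by four parameters of size $O(N)$, namely $s$, $s'$ and the endpoints of $E$. The function $g_E(x)$ is Lipschitz in $x$ and in the parameters with constant $N^{O(1)}$, and $g_E'\ge N^{-O(1)}$. Hence $(g_E)^{-1}(x)$ is also Lipschitz in all five variables with constant $N^{O(1)}$. By (\ref{holder}), $\qm_I(x)$ is H\"older continuous in them with exponent $1/2$ and constant $N^{O(1)}$. This gives (T1), and a grid in the parameter space gives (T2).
\end{proof}

\subsection{Stable Fourier decay}
Let $V_m(F,I)\in[0,\infty)^{2^m}$ be the vector of $dF$-masses of the $2^m$ equal parts of an interval $I\subset\mathbb R$. A \textit{test function of depth} $m\ge0$ is a function $\Psi:[0,\infty)^{2^m}\to\mathbb R$ such that
$$
\Psi(tV)=t\Psi(V)\quad(t\ge0),\qquad|\Psi(V)-\Psi(V')|\le\|V-V'\|.
$$
Let $\Delta_m$ be the simplex of probability vectors of length $2^m$. If $g$ maps $\Delta_m$ to the unit ball of a normed space and has Lipschitz constant $\Lambda\ge1$, then
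\begin{equation}\label{ext}
V\mapsto\|V\|\,g(V/\|V\|)\quad\text{has Lipschitz constant at most }3\Lambda.
\end{equation}
This follows from the inequality $\|V'\|\cdot\bigl\|V/\|V\|-V'/\|V'\|\bigr\|\le2\|V-V'\|$.

Given $\Psi$, a homeomorphism $f$ and $\lambda\ge1$, we put
$$
H_{f,\lambda}(s)=\lambda\,\Psi\bigl(V_m(f,[s,s+1/\lambda])\bigr),\qquad s\in\mathbb R.
$$
Since $|H_{f,\lambda}(s)|\le\lambda(f(s+1/\lambda)-f(s))$, this function vanishes outside $[-1,1]$, and
\begin{equation}\label{Hmass}
\int_a^b|H_{f,\lambda}|\le f(b+1/\lambda)-f(a)\le1.
\end{equation}
For two homeomorphisms $f,g$ and $\lambda,\lambda'\ge1$ we also have
\begin{equation}\label{Hcont}
\int|H_{f,\lambda}-H_{g,\lambda'}|\le2^{m+2}\bigl(\lambda\|f-g\|_\infty+|\lambda/\lambda'-1|\bigr).
\end{equation}
Indeed, replacing $f$ by $g$ changes each coordinate of $V_m$ by at most $2\|f-g\|_\infty$ in $L^1(ds)$. Replacing $\lambda$ by $\lambda'$ changes it by at most $2|1/\lambda-1/\lambda'|$, because $\int|g(s+t)-g(s)|\,ds=|t|$. The change of the outer factor costs at most $|\lambda-\lambda'|/\lambda'$.

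We call $F$ \textit{stable} if there is $c\in(0,1)$ such that, for all large $\lambda$ and all test functions of depth $m$,
\begin{equation}\label{stable}
|\widehat H_{F,\lambda}(\xi)|\le\lambda^{-c}\qquad\text{whenever}\quad2^m\le\lambda^c\quad\text{and}\quad\lambda^{1-c}\le|\xi|\le\lambda^{1+c}.
\end{equation}

\begin{lem}\label{base}
Every $h\in\mathcal F_0$ is stable. If $F$ is stable, then $\int e(\xi x)\,dF(x)\ll|\xi|^{-c}$.
\end{lem}
\begin{proof}
The function $H_{h,\lambda}$ is bounded by $\|h'\|_\infty$ and has Lipschitz constant $\|h''\|_\infty$ on $[0,1-1/\lambda]$. The rest of its support has length at most $2/\lambda$. Integration by parts gives $\widehat H_{h,\lambda}(\xi)\ll1/|\xi|+1/\lambda$, so (\ref{stable}) holds with $c=1/3$.

For the second statement take $m=0$, $\Psi(V)=V$ and $\lambda=2|\xi|$. Then $|\widehat H_{F,\lambda}(\xi)|=\frac2\pi|\int e(\xi x)\,dF(x)|$.
\end{proof}

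Now let $G$ be tame and stable. Let $W_k$ be the word formed by the first $k$ binary digits of a random point with law $dG$. Put
$$
\nu(w)=|G(D_w)|,\qquad P_m(w)=\bigl(\nu(wv)/\nu(w)\bigr)_{|v|=m}\in\Delta_m.
$$
The vector $P_m(w)$ is a discretization of the profile $G_{D_w}$. Since there are $2^k$ words of length $k$,
\begin{equation}\label{light}
\PP\bigl(\nu(W_k)<4^{-k}\bigr)\le2^{-k}.
\end{equation}
Stability of $G$ enters the induction only through the following lemma.

\begin{lem}\label{indep}
There is $c_0\in(0,1)$ with the following property. Let $k$ be large, let $m\le c_0k$, and let $a$ be a word of length $l\le c_0k$. If $g:\Delta_m\to[0,1]$ has Lipschitz constant $\Lambda\ge1$, then
$$
\Bigl|\EE\bigl[g(P_m(W_k))\,\mathbf 1_{\{W_k\text{ ends in }a\}}\bigr]-2^{-l}\,\EE\,g(P_m(W_k))\Bigr|\le\Lambda2^{-c_0k}.
$$
\end{lem}
\begin{proof}
Put $c_0=c/(10C)$, $\lambda=2^k$ and $\eps=\lambda^{-c/4}$. By (\ref{ext}), $\Psi(V)=\|V\|g(V/\|V\|)/(3\Lambda)$ is a test function. Let $H=H_{G,\lambda}$. The first expectation equals $3\Lambda\Sigma$, where
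$$
\Sigma=\lambda^{-1}\sum_{j\equiv j_0\ (\mathrm{mod}\ 2^l)}H(j/\lambda)
$$
and $j_0$ is the integer with binary digits $a$. If we replace $j/\lambda$ by $(j+t)/\lambda$ with $|t|\le\eps$, then $\Sigma$ changes by at most
$$
2\sum_{x\in2^{-k-m}\mathbb Z}|G(x+t/\lambda)-G(x)|\le2\bigl(2^{-k}+2^mk^C\eps^{1/C}\bigr).
$$
Indeed, $\eps<2^{-m}$, so the increments are taken over disjoint intervals, $2^m$ of them in each $D_w$ with $|w|=k$. We applied (T1) to the words with $\nu(w)\ge4^{-k}$ and (\ref{light}) to the others.

Fix a smooth function $\psi\ge0$ supported on $[-1,1]$ with integral $1$. Average the shifted sum over $t$ with weight $\eps^{-1}\psi(t/\eps)$. By Poisson summation the result is
$$
2^{-l}\sum_{b\in\mathbb Z}\widehat\psi(-\eps b2^{-l})\,e(-bj_02^{-l})\,\widehat H(b\lambda2^{-l}).
$$
By (\ref{stable}), the terms with $0<|b|\le2^l\eps^{-2}$ contribute $O(\eps^{-2}\lambda^{-c})=O(\eps^2)$. The terms with larger $|b|$ contribute $O(\eps)$, since $\widehat\psi(t)\ll|t|^{-3}$. Hence
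$$
\Sigma=2^{-l}\widehat H(0)+O(k^C2^{-3c_0k/2}).
$$
Comparing this with the same formula for $l=0$ proves the lemma.
\end{proof}

\subsection{The sum-product estimate}
We use Bourgain's theorem in the following form.

\begin{lem}[a special case of {\cite[Proposition 3.2]{BD}}]\label{sumprod}
For every $\delta_0>0$ there are $K\in\mathbb N$, $\eps_0\in(0,1)$ and $C_1>0$ with the following property. Let $|\tau|\ge1$, and let $\mu_1,\ldots,\mu_K$ be Borel measures on $[1,2]$ of mass at most $1$. Suppose that $\mu_i([x-\rho,x+\rho])\le2\rho^{\delta_0}$ for all $i$, all $x$ and all $\rho\in[|\tau|^{-1},|\tau|^{-\eps_0}]$. Then
$$
\Bigl|\int e(\tau x_1\cdots x_K)\,d\mu_1(x_1)\ldots d\mu_K(x_K)\Bigr|\le C_1|\tau|^{-\eps_0}.
$$
\end{lem}

\section{Blocks of digits}
In this section and the next we fix a stable $G\in\mathcal F_{n-1}$ and $h\in\mathcal F_0$, and put $F=G\circ\qm\circ h$. Our goal is to show that $F$ is stable. Let $C$ be a tameness constant for both $G$ and $F$. The symbols $\nu$, $W_k$, $P_m$ and $c_0$ refer to $G$.

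\subsection{Labels}
We want to condition on the approximate value of $P_m(W_k)$. Lemma \ref{indep} admits only Lipschitz functions, so we round this vector at random.

A \textit{labelling of size} $M\in\mathbb N$ is a family of at most $2^M$ functions $\chi_z:\Delta_m\to[0,1]$, where $m\le M$, such that
$$
\sum_z\chi_z=1,\qquad\sum_z|\chi_z(P)-\chi_z(P')|\le2^M\|P-P'\|.
$$
The \textit{label} of $W_k$ is a random index $z$ chosen with probability $\chi_z(P_m(W_k))$. We realize it as a function of $W_k$ and of an auxiliary random variable independent of all the digits. Different labels use independent auxiliary variables.

For $P\in\Delta_{r+m}$ and $|u|=r$ put $P^u=(P(uv))_{|v|=m}$ and
$$
\pi_P(u,z)=\|P^u\|\,\chi_z(P^u/\|P^u\|).
$$
Given $W_t$, the joint law of the next $r$ digits and of the label of $W_{t+r}$ is $\pi_P$ with $P=P_{r+m}(W_t)$. By (\ref{ext}),
\begin{equation}\label{pilip}
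\|\pi_P-\pi_{P'}\|\le3\cdot2^M\|P-P'\|.
\end{equation}

\begin{lem}\label{labels}
Let $k\ge2$ and $2^m\ge8k$. There are a labelling of size $5Cm$ on $\Delta_m$ and points $P^{[z]}\in\Delta_m$ such that $\|P_m(w)-P^{[z]}\|\le2^{-m}$ whenever $\nu(w)\ge4^{-k}$ and $\chi_z(P_m(w))>0$.
\end{lem}
\begin{proof}
Apply (T2) with $N=k$ and $\delta=2^{-2m-2}$. We obtain fewer than $2^{3Cm}$ points $P^{[1]},P^{[2]},\ldots$ such that every $P_m(w)$ with $\nu(w)\ge4^{-k}$ is within $2^{-m-1}$ of one of them. Put
$$
g_j(P)=\min\bigl(1,\max(0,2-2^{m+1}\|P-P^{[j]}\|)\bigr),\quad\chi_j=g_j\prod_{i<j}(1-g_i),\quad\chi_0=\prod_i(1-g_i),
$$
and choose $P^{[0]}$ arbitrarily. The function $\chi_0$ vanishes at all the vectors $P_m(w)$ in question. For $j\ge1$ the function $\chi_j$ vanishes at distance more than $2^{-m}$ from $P^{[j]}$. Finally, $(\chi_z)$ is the law of the first success in independent trials with success probabilities $g_j$. Therefore
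$$
\sum_z|\chi_z(P)-\chi_z(P')|\le2\sum_j|g_j(P)-g_j(P')|\le2^{5Cm}\|P-P'\|.\qedhere
$$
\end{proof}

\subsection{Non-concentration of lengths}
Put
$$
B=6C+2,\qquad\gamma=\frac1{20C},\qquad c_1=\frac{c_0}{10B}.
$$
We show that the length of $J_{W_k}$ cannot be predicted from the early digits, the last digits and the label.

\begin{lem}\label{nonconc}
Let $k$ be large, $M\le c_1k$ and $2^{-M}\le\rho\le2^{-\sqrt k}$. Let $Z=(z,a)$, where $z$ is the label of $W_k$ for a labelling of size $M$, and $a$ is the suffix of $W_k$ of a fixed length not exceeding $M$. Then for every real function $\Phi$ one has
\begin{equation}\label{nonconceq}
\PP\Bigl(\bigl|\log|J_{W_k}|-\Phi(W_{k-BM},Z)\bigr|\le\rho\Bigr)\le\rho^\gamma.
\end{equation}
\end{lem}
\begin{proof}
\textit{Step 1. We find a window of digits about which $Z$ says little.} Put
$$
s=\bigl\lfloor\tfrac14\log_2(1/\rho)\bigr\rfloor,\qquad j^*=\lfloor(B-1)M/s\rfloor,\qquad t_j=k-BM+js\quad(0\le j\le j^*).
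$$
Then $j^*s\ge6CM$ and $k/2\le t_j\le k-M$. Let $p_j$ be the conditional probability, given $W_{t_j}$, of the value that $Z$ actually takes. As $Z$ has at most $2^{2M}$ values, $\PP(p_0<2^{-3M})\le2^{-M}$.

Suppose that $p_0\ge2^{-3M}$ and $\nu(W_k)\ge4^{-k}$. Since $p_{j^*}\le1$, there is $j<j^*$ with $p_{j+1}/p_j\le2^{3M/j^*}\le2^{s/(2C)}$. By (T1), this $j$ satisfies
\begin{equation}\label{window}
\frac{\nu(W_{t_{j+1}})}{\nu(W_{t_j})}\cdot\frac{p_{j+1}}{p_j}\le\sigma:=k^C2^{-s/(2C)}.
\end{equation}
By Bayes' formula, the left-hand side is the conditional probability of the actual value of $W_{t_{j+1}}$ given $(W_{t_j},Z)$. Let $\mathcal E_j$ be the intersection of the event (\ref{window}) with the event in (\ref{nonconceq}). The probability in (\ref{nonconceq}) is at most
\begin{equation}\label{union}
2^{-M}+2^{-k}+\sum_{j<j^*}\PP(\mathcal E_j).
\end{equation}

\textit{Step 2. We compare two continuations.} Fix $j$, put $t=t_j$ and write $W_k=W_tu$. Let $v$ be a conditionally independent copy of $u$ given $(W_t,Z)$. By the Cauchy--Schwarz inequality, $\PP(\mathcal E_j)^2$ does not exceed the probability that $\mathcal E_j$ holds for both $u$ and $v$. By (\ref{window}), the case in which the first $s$ digits of $u$ and $v$ define equal or adjacent dyadic intervals contributes at most $3\sigma$.

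In the remaining case $|x_u-x_v|\ge4^{-s}\ge\rho^{1/2}$ by (\ref{farey}). Moreover, (\ref{zeta}) gives
$$
\bigl|\log\zeta(y(W_t),u)-\log\zeta(y(W_t),v)\bigr|\le2\rho.
$$
By Lemma \ref{nonlin}, $y(W_t)$ lies in an interval of length at most $4\rho^{1/2}$ determined by $u$ and $v$. If $b$ is the suffix of $W_t$ of length $M$, then $J_{\overleftarrow b}$ meets this interval. So by (\ref{holder}) the word $b$ belongs to a set $\mathcal B_{u,v}$ of $O(2^M\rho^{1/4})$ words.

\textit{Step 3. The word $b$ is almost independent of $(u,v)$.} Given $W_t$, the probability of a pair $u\ne v$ with the same suffix $a$ is $g_{u,v}(P_{k-t+m}(W_t))$, where
$$
g_{u,v}(P)=\sum_z\frac{\pi_P(u,z)\,\pi_P(v,z)}{\sum_{u'\text{ ends in }a}\pi_P(u',z)}
$$
and $0/0=0$. The partial derivatives of $x_1x_2/(x_1+\ldots+x_r)$ are at most $1$ in absolute value for positive $x_i$. Hence, by (\ref{pilip}), $g_{u,v}$ has Lipschitz constant at most $3\cdot2^M$. Also $\sum_{u,v}g_{u,v}\le1$, there are at most $2^{2BM}$ pairs, and $k-t+m\le(B+1)M\le c_0t$. Apply Lemma \ref{indep} at time $t$ to each pair of the remaining case and each $b\in\mathcal B_{u,v}$. This gives
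$$
\PP(\mathcal E_j)^2\ll\sigma+\rho^{1/4}+2^{(2B+2)M-c_0t}\ll k^C\rho^{1/(8C)},
$$
since $(2B+2)M-c_0t\le-M$. Thus (\ref{union}) is $O(k^{C+1}\rho^{1/(16C)})$. As $\rho\le2^{-\sqrt k}$, it is at most $\rho^\gamma$ for large $k$.
\end{proof}

\subsection{Independent blocks}
Let $K$ and $\eps_0$ be given by Lemma \ref{sumprod} for $\delta_0=\gamma/2$. Let $k$ be large and let $\ell$ be an integer with
\begin{equation}\label{param}
k^{2/3}\le\ell\le c_2k.
\end{equation}
Put $R=2^\ell$ and $L=20C\ell$. Note that $k=R^{o(1)}$. Starting from $k_K=k$ and $m_K=L$, define
$$
k_{i-1}=k_i-5BCm_i,\qquad m_{i-1}=(5BC+1)m_i\qquad(i=K,\ldots,1).
$$
All the $m_i$ are constant multiples of $\ell$. We fix $c_2\in(0,1/2)$ so small that $k_0\ge k/2$ and $5Cm_0\le c_1k/2$.

Write $W_{k_i}=W_{k_{i-1}}u_i$, so that $W_k=W_{k_0}u_1\ldots u_K$. For $0\le i\le K$ let $a_i$ be the suffix of $W_{k_i}$ of length $L$. Let $z_i$ be the label of $W_{k_i}$ for the labelling of Lemma \ref{labels} with parameters $k$ and $m_i$. All events below are defined in terms of the sequence
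$$
X=(W_{k_0},z_0,u_1,z_1,\ldots,u_K,z_K).
$$
Let $\Omega$ be the event that $\nu(W_k)\ge4^{-k}$, that $|J_{W_{k_0}}|\le R^{-10C}$, and that
$$
|J_{\overleftarrow{a_i}}|\le R^{-10C},\qquad\|P_{m_i}(W_{k_i})-P^{[z_i]}\|\le2^{-m_i}\qquad(0\le i\le K).
$$
At most $R^{10C}$ words $w$ of any given length satisfy $|J_w|>R^{-10C}$. By Lemma \ref{indep} with $g=1$, each value of $a_i$, and hence each value of $W_{k_0}$, has probability at most $2R^{-20C}$. Together with (\ref{light}) and Lemma \ref{labels} this gives
\begin{equation}\label{Omega}
\PP(\Omega^c)\ll R^{-10}.
\end{equation}
Put $\zeta_i=\zeta(y(a_{i-1}),u_i)\in[4^{-k},1]$ for $1\le i\le K$. By (\ref{farey}), (\ref{zeta}) and (\ref{dist}), on $\Omega$ we have
\begin{equation}\label{ratio}
|J_{W_{k_i}}|/|J_{W_{k_{i-1}}}|=\zeta_i\bigl(1+O(R^{-9})\bigr).
\end{equation}

Given the preceding terms of $X$, the pair $(u_i,z_i)$ has law $\pi_P$ with $P=P_{m_{i-1}}(W_{k_{i-1}})$. Define a second law $\PP^*$ for $X$ by keeping the law of $(W_{k_0},z_0)$ and using $P=P^{[z_{i-1}]}$ at each step instead. If $\nu(W_{k_{i-1}})\ge4^{-k}$, then by (\ref{pilip}) and Lemma \ref{labels} the two transition laws differ by at most $3\cdot2^{5Cm_i-m_{i-1}}\le3\cdot2^{-L}$. Summing over the steps and using (\ref{light}), we obtain
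\begin{equation}\label{TV}
|\PP(\mathcal E)-\PP^*(\mathcal E)|\ll R^{-10}\qquad\text{for every event }\mathcal E.
\end{equation}
Let $\mathcal G$ be the finite $\sigma$-algebra generated by $W_{k_0}$ and all the pairs $(z_i,a_i)$.

\begin{lem}\label{blocks}
Under $\PP^*$ the variables $\zeta_1,\ldots,\zeta_K$ are conditionally independent given $\mathcal G$. There is $\Gamma\in\mathcal G$ with $\PP^*(\Gamma^c)\ll R^{-\gamma\eps_0/4}$ on which
$$
\omega_i(\rho):=\sup_{t\in\mathbb R}\PP^*\bigl(|\log\zeta_i-t|\le\rho\mid\mathcal G\bigr)\le2\rho^{\gamma/2}
$$
for all $1\le i\le K$ and $R^{-2}\le\rho\le R^{-\eps_0/2}$.
\end{lem}
\begin{proof}
The $\PP^*$-probability of a value of $X$ is a function of $(W_{k_0},z_0)$ multiplied by factors depending only on $(z_{i-1},u_i,z_i)$. For $i\ge1$ the word $a_i$ is a suffix of $u_i$. So the $u_i$, and hence the $\zeta_i$, are conditionally independent given $\mathcal G$. The conditional law of $\zeta_i$ depends only on $(z_{i-1},a_{i-1},z_i,a_i)$.

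Let $R^{-2}\le\rho\le2R^{-\eps_0/2}$. Choose $t=t(z_{i-1},a_{i-1},z_i,a_i)$ attaining the supremum. By (\ref{Omega}), (\ref{ratio}) and (\ref{TV}),
$$
\EE^*\omega_i(\rho)\le\PP\Bigl(\bigl|\log|J_{W_{k_i}}|-\log|J_{W_{k_{i-1}}}|-t\bigr|\le2\rho\Bigr)+O(R^{-10}).
$$
Fix the auxiliary variable used for $z_{i-1}$. Then $t$ becomes a function of $(W_{k_{i-1}},z_i,a_i)$, and Lemma \ref{nonconc} applies at time $k_i$ with $M=5Cm_i$. Hence $\EE^*\omega_i(\rho)\ll\rho^\gamma$, and therefore $\PP^*(\omega_i(\rho)>\rho^{\gamma/2})\ll\rho^{\gamma/2}$. It remains to sum over $i$ and over the powers of two $\rho$ in this range, and to use the monotonicity of $\omega_i$.
\end{proof}

\section{Key lemmas}
Put $I_w=h^{-1}(J_w)$ and $F_w=F_{I_w}$. By (\ref{chain}) and (\ref{selfsim}),
\begin{equation}\label{Fw}
|F(I_w)|=\nu(w),\qquad F_w=G_{D_w}\circ\qm\circ\phi_{1-y(w)}\circ h_{I_w}.
\end{equation}
For $\lambda\ge1$ write $\lambda_w=\lambda|I_w|$. We first find cancellation inside most of the intervals $I_w$ of a fixed level.

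\begin{lem}\label{key1}
There is $c_3>0$ with the following property. Let $k$ be large, let $\ell$ satisfy (\ref{param}), and let $R=2^\ell$. If $2^m\le R^{c_3}$ and $R^{-c_3}\le|\theta|\le R^{c_3}$, then for every $\lambda\ge1$ and every test function of depth $m$ one has
\begin{equation}\label{key1eq}
\sum_{|w|=k,\ R^{0.9}\le\lambda_w\le R}\nu(w)\,\bigl|\widehat H_{F_w,\lambda_w}(\theta\lambda_w)\bigr|^2\le R^{-c_3}.
\end{equation}
\end{lem}
\begin{proof}
Fix a positive $c_3<\min\bigl(\eps_0/(8K),\gamma\eps_0/4\bigr)$. In particular $c_3<1/(80C)$.

\textit{Step 1. We freeze the profile.} Let $w,w'$ be the values of $W_k$ at two points of $\Omega$ in the same atom of $\mathcal G$. They share $z_K$, so $\|P_L(w)-P_L(w')\|\le2^{1-L}$. By (T1) it follows that $\|G_{D_w}-G_{D_{w'}}\|_\infty\ll k^CR^{-20}$. They share $a_K$, so $|y(w)-y(w')|\le R^{-10C}$. Both $h_{I_w}$ and $h_{I_{w'}}$ differ from the identity by $O(R^{-10C})$. Now (\ref{Fw}), (\ref{dist}), (\ref{holder}) and (T1) give
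$$
\|F_w-F_{w'}\|_\infty\ll k^{C+1}R^{-5}.
$$
So to each atom meeting $\Omega$ we can attach a profile $f\in\mathcal S_k(F)$ such that $\|F_{W_k}-f\|_\infty\le R^{-4}$ on its intersection with $\Omega$.

\textit{Step 2. We freeze the scale.} Put $\tilde\lambda=\lambda_{W_{k_0}}\zeta_1\cdots\zeta_K$. By (\ref{ratio}) and the smoothness of $h$, on $\Omega$ we have $\lambda_{W_k}=\tilde\lambda(1+O(R^{-9}))$. Let $\eps=R^{-\eps_0/(4K)}$. Cover $[4^{-k},1]^K$ by $O((k/\eps)^K)$ disjoint boxes
$$
\beta=\prod_{i=1}^K[b_i,(1+\eps)b_i).
$$
Let $\mathbf 1_\beta$ be the indicator of the event $(\zeta_1,\ldots,\zeta_K)\in\beta$. The number $\lambda(\beta)=\lambda_{W_{k_0}}b_1\cdots b_K$ is $\mathcal G$-measurable.

Suppose that $\Omega$ holds, $\mathbf 1_\beta=1$, and $w=W_k$ occurs in the sum (\ref{key1eq}). Then
\begin{equation}\label{admiss}
R^{0.9}/2\le\lambda(\beta)\le2R.
\end{equation}
By (\ref{Hcont}) and the bound $|\frac{d}{d\xi}\widehat H(\xi)|\le2\pi$, which follows from (\ref{Hmass}), we also have
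$$
\widehat H_{F_w,\lambda_w}(\theta\lambda_w)=\widehat H_{f,\lambda(\beta)}(\theta\tilde\lambda)+O(2^m\eps).
$$
All these Fourier transforms are bounded by $1$. So by (\ref{Omega}), (\ref{TV}) and Lemma \ref{blocks}, the sum in (\ref{key1eq}) is at most
\begin{equation}\label{reduced}
O\bigl(2^m\eps+R^{-\gamma\eps_0/4}\bigr)+\max\sum_\beta\EE^*\Bigl[\mathbf 1_\beta\bigl|\widehat H_{f,\lambda(\beta)}(\theta\tilde\lambda)\bigr|^2\Bigm|\mathcal G\Bigr].
\end{equation}
Here the maximum is over the atoms of positive $\PP^*$-probability that lie in $\Gamma$ and meet $\Omega$, and the sum is over the boxes satisfying (\ref{admiss}).

\textit{Step 3. We apply the sum-product estimate.} Fix such an atom and such a box, and put $H=H_{f,\lambda(\beta)}$. The corresponding term of (\ref{reduced}) is at most
$$
\iint|H(s)H(s')|\cdot\Bigl|\EE^*\bigl[\mathbf 1_\beta\,e\bigl(\theta(s-s')\tilde\lambda\bigr)\bigm|\mathcal G\bigr]\Bigr|\,ds\,ds'.
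$$
By (\ref{Hmass}) and (T1), the region $|s-s'|\le R^{-1/4}$ contributes $O(k^CR^{-1/(4C)})\,\EE^*[\mathbf 1_\beta\mid\mathcal G]$.

In the region $R^{-1/4}<|s-s'|\le2$ put $\tau=\theta(s-s')\lambda(\beta)$. Then $R^{1/2}\le|\tau|\le R^2$, and the phase equals $\tau\prod_i(\zeta_i/b_i)$. Let $\mu_i$ be the restriction to $[1,1+\eps)$ of the conditional law of $\zeta_i/b_i$. By Lemma \ref{blocks}, the conditional expectation is the integral in Lemma \ref{sumprod}, and the hypothesis of that lemma holds. So this region contributes $O(R^{-\eps_0/2})$.

Summing over the boxes, we find that (\ref{reduced}) is
$$
\ll R^{c_3-\eps_0/(4K)}+R^{-\gamma\eps_0/4}+k^CR^{-1/(4C)}+k^KR^{-\eps_0/4}.
$$
Since $k=R^{o(1)}$, this is $o(R^{-c_3})$.
\end{proof}

\begin{lem}\label{key2}
The homeomorphism $F=G\circ\qm\circ h$ is stable.
\end{lem}
\begin{proof}
Let $\lambda$ be large. Put $T=\log_2\lambda$, $\ell=\lfloor c_2T/3\rfloor$ and $R=2^\ell$. Let $\mathcal W$ be the set of words $w$ such that $\lambda_w\le R$ but $\lambda_{w'}>R$ for all proper prefixes $w'$ of $w$. By (\ref{farey}), this set is finite, the intervals $I_w$ with $w\in\mathcal W$ tile $[0,1]$, and every $w\in\mathcal W$ has length at least $T/3$.

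Call $w\in\mathcal W$ \textit{good} if $|w|\le k^*:=\lceil2CT\rceil$ and $\nu(w)\ge4^{-|w|}$. At most $\lambda$ words of length $k^*$ have $\lambda_w>R$. Each of them has $\nu(w)\ll\lambda^{-2}$, because $G$ is H\"older continuous with exponent $1/C$. Together with (\ref{light}), this shows that the words of $\mathcal W$ that are not good have total mass $O(\lambda^{-1/3})$.

Since $|J_{wi}|/|J_w|\ge1/(|w|+2)$, every good word satisfies $\lambda_w\gg R/T$. Hence it satisfies $R^{0.9}\le\lambda_w\le R$. Let $U$ consist of the intervals $I_w$, $w\in\mathcal W$, that are not good, and of the two end portions of length $1/\lambda$ of each good one. Applying (T1) to $F_w\in\mathcal S_{k^*}(F)$, we see that $U$ has $dF$-mass $O(T^CR^{-0.9/C})$.

Let $\alpha_w$ be the left endpoint of $I_w$. Compare $H_{F,\lambda}(s)$ with
$$
\sum_{w\text{ good}}\frac{\nu(w)}{|I_w|}\,H_{F_w,\lambda_w}\Bigl(\frac{s-\alpha_w}{|I_w|}\Bigr).
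$$
By the homogeneity of $\Psi$, the two functions coincide if $[s,s+1/\lambda]$ lies in a good interval. For all other $s$ both are bounded by $\lambda(F(s+1/\lambda)-F(s))$, and $[s,s+1/\lambda]\cap[0,1]\subset U$. So their distance in $L^1$ is at most twice the mass of $U$. Putting $\theta=\xi/\lambda$, we obtain
$$
|\widehat H_{F,\lambda}(\xi)|\le\sum_{w\text{ good}}\nu(w)\bigl|\widehat H_{F_w,\lambda_w}(\theta\lambda_w)\bigr|+O(T^CR^{-0.9/C}).
$$
Condition (\ref{param}) holds for every length $k$ with $T/3\le k\le k^*$. For each of them apply the Cauchy--Schwarz inequality and Lemma \ref{key1}. If $2^m\le R^{c_3}$ and $R^{-c_3}\le|\xi|/\lambda\le R^{c_3}$, this gives
$$
\widehat H_{F,\lambda}(\xi)\ll TR^{-c_3/2}+T^CR^{-0.9/C}.
$$
Since $R\asymp\lambda^{c_2/3}$, the estimate (\ref{stable}) holds for $F$ with a small enough $c>0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
\begin{proof}
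We show by induction on $n\ge0$ that for each $F\in\mathcal F_n$ there is a constant $C$ with the following property. Every interval $I\subset[0,1]$ contains an interval $I'$ such that
\begin{equation}\label{goodsub}
|F(I')|\ge|F(I)|/C,\qquad|F_{I'}(x)-F_{I'}(x')|\le C|x-x'|^{1/C},
\end{equation}
and, if $n\ge1$,
\begin{equation}\label{flat}
F_{I'}(x)\le C\,2^{-1/(Cx)}\qquad(0<x\le1).
\end{equation}
Note that (\ref{goodsub}) survives, with a larger constant, when $I'$ is replaced by a subinterval carrying at least a fixed proportion of its mass.

For $n=0$ take $I'=I$. Now let $F=G\circ\qm\circ h$ with $G\in\mathcal F_{n-1}$ and $h\in\mathcal F_0$. Let $E\subset\qm(h(I))$ be the interval given by the induction hypothesis for $G$. In what follows, mass means $dG$-mass, and all constants are independent of $I$.

Take a small constant $\eps$ and consider the dyadic intervals whose length lies in $(\eps|E|/2,\eps|E|]$. By the H\"older bound for $G_E$, those contained in $E$ carry at least half of its mass. So one of them, say $D_w$, carries a proportion at least $\eps/4$, and $G_{D_w}$ again satisfies a uniform H\"older bound. Hence for a large constant $r$ the two extreme subintervals $D_{w0^r}$ and $D_{w1^r}$ together carry at most half of the mass of $D_w$. The rest of $D_w$ consists of the intervals $D_{w0^j1}$ and $D_{w1^j0}$ with $1\le j<r$. One of these, say $D_v$, carries a proportion at least $1/(4r)$.

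Put $I'=h^{-1}(J_v)\subset I$. Then $|F(I')|\gg|F(I)|$, and by (\ref{chain}) and (\ref{selfsim})
$$
F_{I'}=G_{D_v}\circ\qm\circ\phi_{1-y(v)}\circ h_{I'}.
$$
The profile $G_{D_v}$ is uniformly H\"older continuous. As $v$ ends in $01$ or $10$, (\ref{farey}) gives $1/3\le y(v)\le2/3$. So $\phi_{1-y(v)}\circ h_{I'}$ is uniformly Lipschitz. Now (\ref{holder}) gives (\ref{goodsub}). From $\qm(1/j)=2^{1-j}$ we get $\qm(x)\le2^{2-1/x}$, which gives (\ref{flat}). The induction is complete.

Let $n\ge1$. By (\ref{flat}) there is $x_0>0$, independent of $I$, such that $F_{I'}(x_0)\le x_0/2$. Put $d=\sup_{0\le x\le1}|F_I(x)-x|$, $p=|F(I')|/|F(I)|$ and $l=|I'|/|I|$. Then $l\ge p-2d$, so
$$
\frac{x_0}2\ge F_{I'}(x_0)\ge\frac{lx_0-2d}{p}\ge x_0-4Cd.
$$
Thus $d\ge x_0/(8C)$, which is the first statement. If $F$ had a finite non-zero right derivative at $x$, the profiles $F_{[x,x+t]}$ would tend uniformly to the identity as $t\to0$. This is impossible, and the same argument applies on the left.
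\end{proof}

\section{Proof of Theorems \ref{th2} and \ref{th3}}
\begin{proof}[Proof of Theorem \ref{th2}]
All elements of $\mathcal F_0$ are stable by Lemma \ref{base}. By Lemma \ref{key2} and induction, so are all elements of every $\mathcal F_n$. The second statement of Lemma \ref{base} completes the proof.
\end{proof}

It is a standard consequence of the Davenport--Erd\H os--LeVeque criterion \cite{DEL} that a measure with polynomial Fourier decay is carried by numbers normal in every integer base. So this holds for $dG$ whenever $G\in\mathcal F_n$, $n\ge0$.

\begin{proof}[Proof of Theorem \ref{th3}]
We first show that if $y=\qm(x)$ is normal in base $2$, then
\begin{equation}\label{one}
|\qm(x+t)-\qm(x)|=|t|^{\kappa+o(1)}\qquad(t\to0).
\end{equation}
Let $w_1,w_2,\ldots$ be the binary digits of $y$. Put $w(k)=w_1\ldots w_k$ and $x_i=\qm^{-1}(\{2^iy\})$. Then $x_{i-1}=A_{w_i}(x_i)$, and by (\ref{dist})
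$$
\log|J_{w(k)}|=\log A'_{w(k)}(x_k)+O(\log k)=\sum_{i=1}^k\log A_{w_i}'(x_i)+O(\log k).
$$
The $i$th summand is a fixed bounded, piecewise continuous function of $\{2^{i-1}y\}$. By normality, the mean of the summands tends to
$$
-\int_0^1\bigl(\log(1+s)+\log(2-s)\bigr)\,d\qm(s)=-\frac{\log2}\kappa.
$$
Hence $|J_{w(k)}|=2^{-k/\kappa+o(k)}$.

Normality also gives $k'=k+o(k)$ such that both digits occur among $w_{k+1},\ldots,w_{k'}$. Then the two Farey intervals of level $k'$ adjacent to $J_{w(k')}$ lie in $J_{w(k)}$. By (\ref{farey}) their lengths are at least $|J_{w(k')}|/(k'+1)^2$. So both parts into which $x$ divides $J_{w(k)}$ have length $2^{-k/\kappa+o(k)}$, and their images under $\qm$ have length $2^{-k+o(k)}$. Monotonicity of $\qm$ now gives (\ref{one}).

We prove (\ref{locdim}) by induction, the case $n=0$ being trivial. Let $F=G\circ\qm\circ h$ with $G\in\mathcal F_{n-1}$. If $x$ has law $dF$, then $y=\qm(h(x))$ has law $dG$. So almost surely $y$ is normal in base $2$ and $|G(y+s)-G(y)|=|s|^{\kappa^{n-1}+o(1)}$ as $s\to0$. By (\ref{one}), the increment $s=\qm(h(x+t))-\qm(h(x))$ satisfies $|s|=|t|^{\kappa+o(1)}$. Substituting it gives (\ref{locdim}).
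\end{proof}

\begin{proof}[Proof of the Corollary]
If $y$ is uniformly distributed, then $x=f_n^{-1}(y)$ has law $df_n$ and $\qm(x)$ has law $df_{n-1}$, where $f_0$ is the identity. So almost surely both numbers are normal in every base. The partial quotients $a_2,a_3,\ldots$ of $x$ are the lengths of the successive runs of binary digits of $\qm(x)$. In a number normal in base $2$, runs begin with frequency $1/2$, and consecutive runs of lengths $b_1,\ldots,b_r$ begin with frequency $2^{-(b_1+\ldots+b_r)-1}$. This gives the remaining statements.
\end{proof}

\end{document}
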